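\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\tp}{{}^{t}}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Tame unitary $L$-packets via lattices}
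\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50, 11S37}
\keywords{Langlands parameters, unitary groups, lattices}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Roe that attaches an $L$-packet of
supercuspidal representations to a tame, discrete, regular parameter $\varphi$
of a ramified $p$-adic unitary group.  The same proof covers unramified unitary
groups.

The inducing data are read off from the eigenlines of inertia, and compact
induction is controlled by comparing two lattices.  The argument uses class
field theory and basic facts about Deligne--Lusztig characters.  It needs no
buildings, N\'eron models, $L$-embeddings or Langlands correspondence for tori.
\end{abstract}

\maketitle

\section{Introduction}

Endoscopy establishes the local Langlands correspondence for quasi-split unitary
groups \cite{Mok}, but it describes an $L$-packet through character identities
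and does not exhibit its members.  For tame, discrete, regular parameters,
packets of compactly induced representations were written down by DeBacker and
Reeder \cite{DR} for unramified groups, and by Roe \cite{Roe} for ramified
unitary groups.  Our purpose is to prove Roe's theorem by a much shorter route.

\subsection*{The construction of Roe}

Let $K$ be a finite extension of $\mathbb{Q}_p$, and let $E/K$ be a tame
quadratic extension with nontrivial automorphism $\tau$.  Thus $E/K$ is
unramified, or it is ramified and $p$ is odd.  Let $V^*$ be a Hermitian space of
dimension $n$ over $E$ such that $G=\U(V^*)$ is quasi-split.  The pure inner
forms of $G$ are the groups $\U(V)$, where $V$ runs over the two isometry
classes of Hermitian spaces of dimension $n$.  Write $W_K$ and $I_K$ for the
Weil and inertia groups.  A Langlands parameter
$\varphi\colon W_K\to{}^LG=\GL_n(\CC)\rtimes\Gal(E/K)$ is called
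\begin{enumerate}
\item \emph{tame} if it is trivial on wild inertia,
\item \emph{discrete} if its centralizer $A_\varphi$ in $\hat G=\GL_n(\CC)$ is
finite,
\item \emph{regular} if the centralizer of $\varphi(I_K)$ in $\hat G$ is abelian.
\end{enumerate}
The centralizer in (3) is a maximal torus $\hat S$ in \cite{DR} and is
$\hat S^\tau$ in \cite{Roe}, so our definition includes both.

Roe classifies the relevant anisotropic tori by Galois cohomology and signed
cycles, and locates their fixed points in the Bruhat--Tits building.  Since
$\varphi$ need not factor through the $L$-group of the torus, he develops
``groups of type $L$'' in order to extract a character.  He proves that this
character is in general position by means of alcove geometry, and obtains
irreducibility of the final induction from Moy and Prasad \cite{MP}.

Later work treats far more groups and parameters, with correspondingly general
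tools.  Kaletha \cite{Kal} uses Bruhat--Tits theory together with $L$-embeddings
built from $\chi$-data, and Fintzen and Kaletha \cite{FK} replace the
$\chi$-data by double covers.  Lust and Stevens \cite{LS} approach depth-zero
packets of classical groups through Hecke algebras and reducibility points.  See
also \cite{Mis} for general tame groups and large $p$.

\subsection*{Shortening the construction}

Call two pairs $(V,\pi)$ and $(V',\pi')$ \emph{equivalent} if some isometry
$V\to V'$ carries the representation $\pi$ of $\U(V)$ to one isomorphic to
$\pi'$.  Let $\omega_\varphi$ be the central character predicted by $\varphi$;
it is recalled in \eqref{eq:omega}.

\begin{theorem}\label{thm:main}
Let $\varphi$ be tame, discrete and regular.  Then $A_\varphi$ is an elementary
abelian $2$-group.  To each character $\rho$ of $A_\varphi$, Constructions
\ref{con:V}, \ref{con:pi} and \ref{con:label} attach a Hermitian space $V_\rho$
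of dimension $n$ and a representation $\pi_\rho$ of $\U(V_\rho)$ with the
following properties.
\begin{enumerate}
\item $\pi_\rho$ is irreducible and supercuspidal, of depth zero, with central
character $\omega_\varphi$.
\item Distinct characters give inequivalent pairs $(V_\rho,\pi_\rho)$.
\item $V_\rho\cong V^*$ if and only if $\rho(-1)=1$.
\item Up to equivalence, $(V_\rho,\pi_\rho)$ depends only on the
$\hat G$-conjugacy class of $(\varphi,\rho)$.
\end{enumerate}
\end{theorem}

The set $\Pi_\varphi$ of these pairs is the $L$-packet.  We check at the end
that it is Roe's packet when $E/K$ is ramified.  As in \cite{Roe}, no claim is
made about stability or about agreement with the packets of \cite{Mok}.

The proof rests on two observations.  First, regularity says that inertia acts
on $\CC^n$ without multiplicities.  This yields a product of finite fields with
a character that no nontrivial automorphism preserves.  General position,
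irreducibility on the disconnected reduction, and distinctness of the members of
$\Pi_\varphi$ all follow from that one fact.  Second, the largest displacement
between two lattices produces an isotropic subspace, whose unipotent radical
lifts through rank-one operators.  This does the work of the building.

Several ingredients are borrowed.  The trace forms, the lattice and the use of
the central character for odd $n$ are Roe's.  The bilinear forms attached to a
parameter come from Gan, Gross and Prasad \cite[\S8]{GGP}.  The same authors
\cite[\S3]{GGP2} describe the packets of \cite{DR} by lattices, with labels
given by parities of valuations, when $E/K$ is unramified and $\varphi|_{W_E}$
is a sum of characters; see \cite{Tam} for a related description of very
cuspidal packets.  Lattice chains for classical groups go back to \cite{BT} and
\cite{Mor}, and our conventions are those of \cite[\S2]{LS}.  The results of
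Section \ref{sec:ind} are known from \cite{MP} and \cite{Mor2}, and we keep the
usual strategy of finding a unipotent radical in the intersection of two compact
subgroups, but we prove them directly.

Sections \ref{sec:herm} and \ref{sec:ind} contain the background on lattices and
make no reference to $\varphi$.  In Section \ref{sec:char} we extract fields and
characters from $\varphi$, and in Section \ref{sec:tori} we turn them into
Hermitian spaces and a finite torus.  Section \ref{sec:rep} assembles the
packet.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Hermitian spaces and lattices}\label{sec:herm}

Write $\OO_F$ for the ring of integers of a local field $F$, and $k$, $k_E$ for
the residue fields of $K$, $E$.  Let $v$ be the normalized valuation of $E$,
extended to its unramified extensions.  Fix a uniformizer $\varpi$ of $E$, with
$\tau\varpi=\varpi$ if $E/K$ is unramified and $\tau\varpi=-\varpi$ otherwise.
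Hermitian forms are nondegenerate and linear in the first variable.  A Hermitian
space is determined by its dimension and by its determinant in
$K^\times/\Nm E^\times$ \cite{Jac}.  If $n$ is even, then $V^*$ is a sum of
hyperbolic planes and has determinant $(-1)^{n/2}$.

Fix a Hermitian space $(V,h)$, and let $a\mapsto a^*$ be the adjoint on
$\End_E(V)$.  We identify $\U(V)$ with its group of $K$-points.  The following
form of Hensel's lemma corrects an approximate isometry to an exact one.

\begin{lemma}\label{lem:lift}
There is a series $f\in1+t\OO_E[[t]]$ such that $af(z)\in\U(V)$ whenever
$a\in\End_E(V)$ and $z=a^*a-1$ is topologically nilpotent.
\end{lemma}

\begin{proof}
We solve $f^\tau f=(1+t)^{-1}$ for $f=\sum c_mt^m$ with $c_0=1$.  The
coefficient of $t^m$ requires
\[
c_m+\tau c_m=(-1)^m-\sum_{0<j<m}c_j\,\tau c_{m-j}.
\]
The right side lies in $\OO_K$, and $\Tr\OO_E=\OO_K$ because $E/K$ is tame.  So
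$f$ exists.  As $z^*=z$, we get $(af(z))^*af(z)=f^\tau(z)(1+z)f(z)=1$.
\end{proof}

\subsection*{Almost self-dual lattices}

For an $\OO_E$-lattice $\Lambda$ in $V$, put
$\Lambda^\sharp=\{x: h(x,\Lambda)\subseteq\varpi\OO_E\}$.  We call $\Lambda$
\emph{almost self-dual} if
$\Lambda\supseteq\Lambda^\sharp\supseteq\varpi\Lambda$.  In that case
$\Lambda_{2j}=\varpi^j\Lambda$ and $\Lambda_{2j+1}=\varpi^j\Lambda^\sharp$ form
a decreasing sequence with $\Lambda_j^\sharp=\Lambda_{1-j}$.  After scaling,
this says that for all integers $i,j$,
\begin{equation}\label{eq:dual}
h(x,\Lambda_j)\subseteq\varpi^{i+1}\OO_E
\quad\Longleftrightarrow\quad x\in\Lambda_{2i+1-j}.
\end{equation}
Hence, for $i=0,1$, the form $\varpi^{-i}h$ induces a nondegenerate form $h_i$
on the $k_E$-space $\sV_i=\Lambda_i/\Lambda_{i+1}$.  If $E/K$ is unramified,
both forms are Hermitian.  Otherwise $h_0$ is symmetric and $h_1$ is
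alternating.  We call $\sV=\sV_0\oplus\sV_1$ the \emph{reduction} of $\Lambda$.
An \emph{isomorphism of reductions} is a pair of isometries, one for each $i$.
The automorphism group $\sG$ of $\sV$ is an algebraic group over $k$.  It is a
product of two unitary groups, or of an orthogonal and a symplectic group.

Put
\[
\fa_m=\{a\in\End_E(V): a\Lambda_j\subseteq\Lambda_{j+m}\text{ for all }j\}.
\]
These are lattices with $\fa_l\fa_m\subseteq\fa_{l+m}$, and they are stable
under $*$ because $\Lambda_j^\sharp=\Lambda_{1-j}$.  The ring $\fa_0$ acts on
$\sV_0$ and $\sV_1$, compatibly with adjoints, and the kernel of this action is
$\fa_1$.  The stabilizer of $\Lambda$ in $\U(V)$ is the compact open subgroup
$J=\U(V)\cap\fa_0$.  Set $J^+=\U(V)\cap(1+\fa_1)$.  A representation has depth
zero if it has a nonzero $J^+$-fixed vector, since $J^+$ is the pro-unipotent
radical of a parahoric subgroup \cite{BT}.  We use this last fact only to
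justify the terminology.

For $i\in\{0,1\}$ and $b,c\in V$, define a rank-one operator by
$e^i_{b,c}(x)=\varpi^{-i}h(x,b)\,c$.

\begin{lemma}\label{lem:rankone}
If $b\in\Lambda_r$ and $c\in\Lambda_s$, then $e^i_{b,c}\in\fa_{r+s-2i}$.  If
$b,c\in\Lambda_i$, then $e^i_{b,c}$ induces $x\mapsto h_i(x,b)c$ on $\sV_i$ and
zero on $\sV_{1-i}$.
\end{lemma}

\begin{proof}
Let $x\in\Lambda_j$ and $m=\lceil(j+r)/2\rceil$.  Then
$h(x,b)\in\varpi^m\OO_E$ by \eqref{eq:dual}, so
$e^i_{b,c}(x)\in\Lambda_{2m+s-2i}$.  Now $2m\ge j+r$, and the inequality is
strict when $j+r$ is odd.  Both claims follow.
\end{proof}

\begin{proposition}
Reduction identifies $J/J^+$ with $\sG(k)$.
\end{proposition}

\begin{proof}
An element of $\sG(k)$ is a sum of rank-one operators on $\sV_0$ and $\sV_1$, so
it lifts to some $a\in\fa_0$ by Lemma \ref{lem:rankone}.  Then $z=a^*a-1$ lies
in $\fa_1$, and $af(z)$ is a lift in $J$.
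\end{proof}

\section{Inducing from lattice stabilizers}\label{sec:ind}

For a totally isotropic subspace $X\subseteq\sV_i$, let $N_X$ be the group of
elements of $\sG(k)$ that act trivially on $X$, $X^\perp/X$, $\sV_i/X^\perp$ and
$\sV_{1-i}$.  Objects attached to a second almost self-dual lattice $\Lambda'$
are marked with a prime.

\begin{proposition}\label{prop:two}
If $\Lambda'\ne\Lambda$, then the image of $J\cap J'^+$ in $\sG(k)$ contains
$N_X$ for some nonzero totally isotropic $X$.
\end{proposition}

\begin{proof}
Let $d$ be the least integer such that $\Lambda'_{j+d}\subseteq\Lambda_j$ for
all $j$.  If $d\le0$, then $\Lambda'_j\subseteq\Lambda_j$ for all $j$, and
applying $\sharp$ gives the reverse inclusions.  So $d\ge1$.  By minimality and
periodicity, there is an $i\in\{0,1\}$ for which the image $X$ of
$\Lambda'_{i+d}$ in $\sV_i$ is nonzero.  By \eqref{eq:dual} for $\Lambda'$, the
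space $X^\perp$ is the image of $\Lambda_i\cap\Lambda'_{i+1-d}$.  It contains
$X$ because $d\ge1$.

Let $u\in N_X$.  Choosing a complement to $X^\perp$, we can write $u-1$ on
$\sV_i$ as the sum of a map $\sV_i/X^\perp\to X^\perp$ and a map $\sV_i/X\to X$.
It is therefore a sum of operators $x\mapsto h_i(x,b)c$ in which one of $b,c$
lies in $X$ and the other in $X^\perp$.  Lift these two vectors to
$\Lambda'_{i+d}$ and $\Lambda_i\cap\Lambda'_{i+1-d}$ respectively.  Since
\[
(i+d)+(i+1-d)-2i=1,
\]
Lemma \ref{lem:rankone}, applied to both lattices, shows that
$e^i_{b,c}\in\fa_0\cap\fa_1'$.  Thus $u$ lifts to an element
$a\in\fa_0\cap(1+\fa'_1)$.  Then $z=a^*a-1$ lies in $\fa_1\cap\fa'_1$, so
$af(z)$ belongs to $J\cap J'^+$ and reduces to $u$.
\end{proof}

\begin{definition}\label{def:cusp}
A representation $\sigma$ of $\sG(k)$ is \emph{cuspidal} if $\sigma^{N_X}=0$ for
every nonzero totally isotropic subspace $X$ of $\sV_0$ or $\sV_1$.
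\end{definition}

For such a $\sigma$, inflated to $J$, let $\pi(\Lambda,\sigma)$ be the compact
induction $\ind_J^{\U(V)}\sigma$.

\begin{theorem}\label{thm:ind}
Let $\sigma$ be irreducible and cuspidal.
\begin{enumerate}
\item $\pi(\Lambda,\sigma)$ is irreducible and supercuspidal, of depth zero.
\item If $(V',\Lambda',\sigma')$ is another such triple giving an equivalent
pair, then some isomorphism of reductions carries $\sigma$ to $\sigma'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\pi=\pi(\Lambda,\sigma)$.  Its vectors are compactly supported functions
$\psi$ with $\psi(jg)=\sigma(j)\psi(g)$ for $j\in J$.  Let $\Lambda'$ be any
almost self-dual lattice in $V$.  If $\psi$ is fixed by $J'^+$, then $\psi(g)$
is fixed by $J\cap gJ'^+g^{-1}$.  Proposition \ref{prop:two}, applied to
$g\Lambda'$, gives
\begin{equation}\label{eq:supp}
\psi(g)\ne0\quad\Longrightarrow\quad g\Lambda'=\Lambda.
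\end{equation}
In particular $\pi^{J^+}$ is the space of functions supported on $J$.  It is a
copy of $\sigma$, and it generates $\pi$.

A nonzero subrepresentation of $\pi$ maps onto $\sigma$ by evaluation at $1$.
As $J$ is compact, the subrepresentation contains a copy of $\sigma$, which must
be $\pi^{J^+}$.  So $\pi$ is irreducible.  Pairing a nonzero $\psi\in\pi^{J^+}$
with a suitable linear form on its value at $1$ gives a nonzero matrix
coefficient supported on $J$.  An irreducible representation with a nonzero
compactly supported coefficient is supercuspidal, so (1) holds.

For (2) we may assume that $V'=V$ and $\pi(\Lambda',\sigma')\cong\pi$.  Then
$\pi^{J'^+}\ne0$, and \eqref{eq:supp} lets us conjugate so that
$\Lambda'=\Lambda$.  Now $\sigma'\cong\pi^{J^+}\cong\sigma$.
\end{proof}

\section{Fields and characters from parameters}\label{sec:char}

Local class field theory \cite[\S1]{Tate} identifies characters of $W_F$ with
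characters of $F^\times$, compatibly with automorphisms of $F$.  Restriction to
inertia corresponds to restriction to units, and a tame character induces a
character of the multiplicative group of the residue field.  For a finite
extension $F/L$, restriction from $W_L$ to $W_F$ corresponds to composition with
the norm, and restriction from $F^\times$ to $L^\times$ corresponds to
composition with the transfer.

Suppose that $F/L$ is quadratic, and let $\sgn_{F/L}$ be the character of
$L^\times$ with kernel $\Nm F^\times$.  The coset $W_L\setminus W_F$ generates
$W_L$, and the transfer sends each of its elements $w$ to $w^2$.  So for a
character $\chi$ of $F^\times$,
\begin{equation}\label{eq:transfer}
\chi(w^2)=(-1)^m\text{ for all }w\in W_L\setminus W_F
\quad\Longrightarrow\quad\chi|_{L^\times}=\sgn_{F/L}^m.
\end{equation}

\subsection*{Bilinear forms}

From now on $\varphi$ is tame, discrete and regular.  Let $M=\CC^n$, with $W_E$
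acting through $\varphi$, and put $\epsilon=(-1)^{n-1}$.  The action of $\tau$
on $\hat G$ is $g\mapsto\Phi\,\tp g^{-1}\Phi^{-1}$, where $\Phi$ is antidiagonal
with alternating entries $\pm1$, so that $\tp\Phi=\epsilon\Phi$.

For $w\in W_K\setminus W_E$, write $\varphi(w)=a\tau$ and $b=a\Phi$.  Then
$\varphi(w)$ conjugates $g$ to $b\,\tp g^{-1}b^{-1}$, and
$\varphi(w^2)=\epsilon\,b\,\tp b^{-1}$.  Hence the nondegenerate form
$B_w(x,y)=\tp x\,b^{-1}y$ satisfies
\begin{equation}\label{eq:B}
B_w(ux,\,wuw^{-1}y)=B_w(x,y)\quad(u\in W_E),\qquad
B_w(y,x)=\epsilon B_w(x,w^2y),
\end{equation}
and the centralizer of $\varphi(w)$ in $\hat G$ is the isometry group of $B_w$.

Since $\det\varphi(w^2)=\epsilon^n=1$, the character $\det M$ of $E^\times$ is
trivial on $K^\times$ by \eqref{eq:transfer}.  By Hilbert's Theorem 90,
\begin{equation}\label{eq:omega}
\omega_\varphi(x/\tau x)=(\det M)(x)\qquad(x\in E^\times)
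\end{equation}
defines a character of the norm-one group of $E/K$, which is the center of
$\U(V)$.  This is the usual recipe \cite[\S8]{GR} for the central character.

The image of $I_E$ is finite and abelian, so $M$ is the sum of the eigenspaces
$M_\xi$ for characters $\xi$ of $I_E$.  By \eqref{eq:B}, the form $B_w$ pairs
$M_\xi$ perfectly with $M_{\xi'}$, and trivially with all other eigenspaces,
where
\begin{equation}\label{eq:xi}
\xi(u)\,\xi'(wuw^{-1})=1\qquad(u\in I_E).
\end{equation}

\begin{lemma}\label{lem:multone}
Every nonzero $M_\xi$ is a line.
\end{lemma}

\begin{proof}
If $E/K$ is unramified, the centralizer of $\varphi(I_K)$ is $\prod\GL(M_\xi)$.
If $E/K$ is ramified, take $w\in I_K\setminus I_E$.  Tame inertia is abelian, so
$\xi'=\xi^{-1}$, and $w^2$ acts on $M_\xi$ by the scalar $\xi(w^2)$.  By
\eqref{eq:B}, the centralizer of $\varphi(I_K)$ then has a factor $\GL(M_\xi)$
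for each pair $\xi\ne\xi^{-1}$, and a factor $\mathrm{O}(M_\xi)$ or
$\mathrm{Sp}(M_\xi)$ for each $\xi=\xi^{-1}$.  None of these groups is abelian
when $\dim M_\xi\ge2$.
\end{proof}

\subsection*{Orbits of eigenlines}

Let $\alpha$ run over the $W_E$-orbits of eigenlines, and choose a line in each
orbit.  Its stabilizer is $W_{E_\alpha}$, where $E_\alpha/E$ is unramified of
degree $s_\alpha=|\alpha|$.  This group acts on the line by a tame character
$\chi_\alpha$.  Thus
\[
M=\bigoplus_\alpha M_\alpha,\qquad
M_\alpha=\Ind_{W_{E_\alpha}}^{W_E}\chi_\alpha,
\]
and the $M_\alpha$ are irreducible and pairwise nonisomorphic.  The extension
$E_\alpha/K$ is abelian, being the compositum of $E$ and an unramified
extension.  Write $\ell_\alpha$ for the residue field of $E_\alpha$, and
$(-1)_\alpha$ for the operator that is $-1$ on $M_\alpha$ and $1$ on the other
summands.

\begin{proposition}\label{prop:param}\mbox{}
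\begin{enumerate}
\item $A_\varphi=\prod_\alpha\{1,(-1)_\alpha\}$.
\item If a $k_E$-isomorphism $\gamma\colon\ell_\alpha\to\ell_\beta$ carries
$\chi_\alpha$ to $\chi_\beta$, then $\alpha=\beta$ and $\gamma=1$.
\item There is a unique involution $\eta_\alpha$ of $E_\alpha$ extending $\tau$
whose fixed field $L_\alpha$ satisfies
$\chi_\alpha|_{L_\alpha^\times}=\sgn_{E_\alpha/L_\alpha}^{n-1}$.
\item Call $\alpha$ \emph{exceptional} if $E_\alpha/L_\alpha$ is ramified.
There is exactly one exceptional orbit if $E/K$ is ramified and $n$ is odd, and
there is none otherwise.  For an exceptional orbit, $E_\alpha=E$ and
$\chi_\alpha$ is unramified.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Fix $w\in W_K\setminus W_E$.  By \eqref{eq:B}, the form $B_w$ pairs
$M_\alpha$ with $M_{\alpha'}$ for an involution $\alpha\mapsto\alpha'$ of the
set of orbits.  By Schur's lemma, $A_\varphi$ consists of the tuples of scalars
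$(c_\alpha)$ with $c_\alpha c_{\alpha'}=1$.  This group is finite, so
$\alpha'=\alpha$ for all $\alpha$.

(2) Such a $\gamma$ is induced by an element of $W_E$.  That element moves the
chosen line of $\alpha$ to a line with the same inertial character as the chosen
line of $\beta$.  By Lemma \ref{lem:multone} these lines coincide, so
$\alpha=\beta$ and the element lies in $W_{E_\alpha}$.

(3) Let $M_\xi$ be the chosen line of $\alpha$.  Since $\alpha'=\alpha$, we can
multiply $w$ by an element of $W_E$ so that \eqref{eq:xi} holds with $\xi'=\xi$.
Then $w^2$ fixes $\xi$, so $w$ restricts to an involution $\eta_\alpha$ of
$E_\alpha$.  The same relation holds for every element $w$ of
$W_{L_\alpha}\setminus W_{E_\alpha}$, and so $B_w$ is nonzero on the line
$M_\xi$.  The second identity of \eqref{eq:B} now gives
$\chi_\alpha(w^2)=\epsilon$, and \eqref{eq:transfer} applies.  Any involution
with the stated property inverts $\chi_\alpha$, so uniqueness follows from (2).

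(4) Suppose that $\alpha$ is exceptional.  Then $E/K$ is ramified and
$\eta_\alpha$ is trivial on $\ell_\alpha$, so $\chi_\alpha^2=1$ on
$\ell_\alpha^\times$.  Such a character is Galois invariant, so (2) forces
$E_\alpha=E$ and $\ell_\alpha=k$.  Now (3) determines $\chi_\alpha$ on
$\ell_\alpha^\times$, and by (2) there is at most one exceptional orbit.  If
$E/K$ is ramified and $\beta$ is not exceptional, then $\eta_\beta$ has order
two in $\Gal(\ell_\beta/k)$, so $s_\beta$ is even.  The count follows from
$n=\sum s_\beta$.  Finally, for odd $n$ the character $\chi_\alpha$ is trivial
on $K^\times$, hence on $\ell_\alpha^\times=k^\times$.
\end{proof}

\section{Hermitian spaces and tori from parameters}\label{sec:tori}

We consider tuples $\kappa=(\kappa_\alpha)$ with
$\kappa_\alpha\in L_\alpha^\times$ and $v(\kappa_\alpha)\in\{0,1\}$.  Write
$\kappa\sim\kappa'$ if every $\kappa_\alpha/\kappa'_\alpha$ is a norm from
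$E_\alpha$.  There are two classes for each coordinate.  They are distinguished
by the valuation if $\alpha$ is not exceptional.  If $\alpha$ is exceptional,
then $\kappa_\alpha\in\OO_K^\times$, and they are distinguished by the square
class in $k^\times$.

\begin{construction}\label{con:V}
Let $V_\kappa=\bigoplus_\alpha E_\alpha$, with the Hermitian form and lattice
\[
h_\kappa(x,y)=\sum_\alpha\Tr_{E_\alpha/E}
\bigl(\kappa_\alpha x_\alpha\eta_\alpha(y_\alpha)\bigr),\qquad
\Lambda=\bigoplus_\alpha\OO_{E_\alpha}.
\]
\end{construction}

Each $E_\alpha/E$ is unramified, so
$\Lambda^\sharp=\bigoplus\varpi^{1-v(\kappa_\alpha)}\OO_{E_\alpha}$.  Thus
$\Lambda$ is almost self-dual, and its reduction $\sV_\kappa$ is given by
\[
\sV_i=\bigoplus_{v(\kappa_\alpha)=i}\ell_\alpha,\qquad
h_i(x,y)=\sum_{v(\kappa_\alpha)=i}\Tr_{\ell_\alpha/k_E}
\bigl(\varpi^{-i}\kappa_\alpha x_\alpha\eta_\alpha(y_\alpha)\bigr).
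\]
Let $\sG_\kappa$ be the automorphism group of $\sV_\kappa$, and
$\sG_\kappa^\circ$ its identity component.  For every $\kappa$, the space
underlying $\sV_\kappa$ is the algebra $\sF=\prod_\alpha\ell_\alpha$.  This
algebra acts on itself by multiplication, and the adjoint induces on it the
involution $\eta=(\eta_\alpha)$.

\subsection*{The torus and its character}

Let $\sT$ be the product, over the non-exceptional $\alpha$, of the norm-one
tori of the quadratic extensions $\ell_\alpha/\ell_\alpha^{\eta}$, regarded as a
torus over $k$.  It is anisotropic.  It acts on $\sF$ by multiplication,
trivially on the exceptional factor, and so lies in every $\sG^\circ_\kappa$.

The map $x\mapsto x/\eta x$ sends $\sF^\times$ onto $\sT(k)$.  Its kernel
consists of the $\eta$-fixed units, on which $\chi=\prod\chi_\alpha$ is trivial
by Proposition \ref{prop:param}(3) and (4).  We may therefore define a character
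$\theta$ of $\sT(k)$ by
\begin{equation}\label{eq:theta}
\theta(x/\eta x)=\chi(x)\qquad(x\in\sF^\times).
\end{equation}

\begin{lemma}\label{lem:comm}
The commutant of the algebraic group $\sT$ in $\End_k(\sF)$ is $\sF$, and $\sT$
is a maximal torus of $\sG_\kappa^\circ$.
\end{lemma}

\begin{proof}
The algebra $\sF\otimes_k\bar k$ has a basis of idempotents, and $\eta$ permutes
them with at most one fixed point.  The weights of $\sT$ on the pairs exchanged
by $\eta$ are $t_1^{\pm1},\dots,t_r^{\pm1}$ for independent coordinates $t_j$,
and the weight on a fixed point is trivial.  These weights are distinct, which
gives the first claim.  The centralizer of $\sT$ in $\sG_\kappa$ is therefore
the group $\{a:a\,\eta(a)=1\}$, whose identity component is $\sT$.
\end{proof}

\begin{proposition}\label{prop:rigid}
Suppose that an isomorphism of reductions $g\colon\sV_\kappa\to\sV_{\kappa'}$
normalizes $\sT$ and fixes $\theta$.  Then $\kappa\sim\kappa'$.  If
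$\kappa=\kappa'$, then $g\in\pm\sT(k)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:comm}, conjugation by $g$ induces a $k_E$-algebra automorphism
$\gamma$ of $\sF$.  Since $g$ is an isometry, $\gamma$ commutes with $\eta$, and
so it fixes $\chi$ by \eqref{eq:theta}.  An automorphism of $\sF$ permutes the
fields $\ell_\alpha$, so $\gamma=1$ by Proposition \ref{prop:param}(2).  Hence
$g$ is multiplication by some $a\in\sF^\times$.

In particular $g$ preserves each $\ell_\alpha$, which gives
$v(\kappa_\alpha)=v(\kappa'_\alpha)$.  For an exceptional $\alpha$ we also have
$\kappa_\alpha/\kappa'_\alpha=a_\alpha^2$ in $k^\times$.  So
$\kappa\sim\kappa'$.  If $\kappa=\kappa'$, then $a\,\eta(a)=1$, and this means
that $a\in\pm\sT(k)$.
\end{proof}

\section{Representations from parameters}\label{sec:rep}

Let $\sH$ be a connected reductive group over $k$.  To a maximal $k$-torus $\sT$
and a character $\theta$ of $\sT(k)$, Deligne and Lusztig \cite{DL} attach a
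virtual character $R_\sT^\theta$ of $\sH(k)$, compatibly with isomorphisms of
these data.  We need three of its properties.
\begin{enumerate}
\item[(a)] The product
$|\sT(k)|\,\langle R_\sT^\theta,R_{\sT'}^{\theta'}\rangle$ is the number of
elements of $\sH(k)$ that carry $(\sT,\theta)$ to $(\sT',\theta')$
\cite[Thm.~6.8]{DL}.
\item[(b)] If $\sT$ is anisotropic and the stabilizer of $(\sT,\theta)$ in
$\sH(k)$ is $\sT(k)$, then one of $\pm R_\sT^\theta$ is an irreducible
representation.  It has no nonzero vector fixed by the $k$-points of the
unipotent radical of a proper parabolic $k$-subgroup \cite[Thm.~8.3]{DL},
\cite[Thm.~9.3.2]{Car}.
\item[(c)] A $k$-point $z$ of the center of $\sH$ acts on this representation by
$\theta(z)$ \cite[Thm.~4.2]{DL}.
\end{enumerate}

\subsection*{Representation of the reduction}

If there is no exceptional orbit, then $-1\in\sT(k)$.  If there is one, then
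$\sV_0$ is an orthogonal space of odd dimension, and
$\sG_\kappa(k)=\sG^\circ_\kappa(k)\times\{\pm1\}$.  In both cases Proposition
\ref{prop:rigid} shows that the stabilizer of $(\sT,\theta)$ in
$\sG_\kappa^\circ(k)$ is $\sT(k)$.  Let $R_\kappa$ be the irreducible
representation of $\sG^\circ_\kappa(k)$ given by (b).

\begin{construction}\label{con:pi}
If there is an exceptional orbit, let $\sigma_\kappa$ be the extension of
$R_\kappa$ to $\sG_\kappa(k)$ on which $-1$ acts by $\omega_\varphi(-1)$.
Otherwise let $\sigma_\kappa$ be the induction of $R_\kappa$ to $\sG_\kappa(k)$.
Define a representation of $\U(V_\kappa)$ by
$\pi_\kappa=\pi(\Lambda,\sigma_\kappa)$.
\end{construction}

\begin{proposition}\label{prop:sigma}
The representation $\sigma_\kappa$ is irreducible and cuspidal.  If an
isomorphism of reductions carries $\sigma_\kappa$ to $\sigma_{\kappa'}$, then
$\kappa\sim\kappa'$.
\end{proposition}

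\begin{proof}
Suppose that an isomorphism of reductions $g$ carries $R_\kappa$ to
$R_{\kappa'}$.  By (a), some element of $\sG^\circ_{\kappa'}(k)\,g$ normalizes
$\sT$ and fixes $\theta$.  Proposition \ref{prop:rigid} then gives
$\kappa\sim\kappa'$, and it gives $g\in\pm\sG_\kappa^\circ(k)$ if
$\kappa=\kappa'$.  When there is no exceptional orbit, the latter conclusion is
Mackey's criterion for the irreducibility of $\sigma_\kappa$.  When there is
one, irreducibility is clear.  The former conclusion proves the last assertion,
because $\sigma_{\kappa'}$ restricts to a sum of $\sG_{\kappa'}(k)$-conjugates
of $R_{\kappa'}$.

Now let $X\subseteq\sV_i$ be nonzero and totally isotropic, and choose a totally
isotropic complement $Y$ to $X^\perp$.  Let $\mu(t)$ act by $t$ on $X$, by
$t^{-1}$ on $Y$, and trivially on the orthogonal complement of $X\oplus Y$ in
$\sV_\kappa$.  Then $\mu$ is a nontrivial $k$-rational cocharacter of
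$\sG^\circ_\kappa$.  It is not central, since the center lies in the anisotropic
torus $\sT$.  So it defines a proper parabolic subgroup, and $N_X$ is the group
of $k$-points of its unipotent radical.  By (b), no conjugate of $R_\kappa$ has
a nonzero $N_X$-fixed vector.
\end{proof}

\subsection*{The central character}

\begin{proposition}\label{prop:center}
The center of $\U(V_\kappa)$ acts on $\pi_\kappa$ by $\omega_\varphi$.
\end{proposition}

\begin{proof}
The center lies in $J$, so we must show that $x/\tau x$ acts on $\sigma_\kappa$
by $(\det M)(x)$ for all $x\in E^\times$.  The determinant of an induced
character is its composite with the transfer, multiplied by the sign of the
permutation of the cosets.  Hence
\[
(\det M)(x)=\prod_\alpha(-1)^{(s_\alpha-1)v(x)}\chi_\alpha(x).
\]
If $x$ is a unit, then $x/\tau x$ reduces to the central element
$x/\eta x\in\sT(k)$.  By (c) and \eqref{eq:theta} it acts by
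$\chi(x)=(\det M)(x)$.

It remains to take $x=\varpi$.  If $E/K$ is unramified, then $\varpi\in K$ and
both sides are $1$.  If $E/K$ is ramified, then $\varpi/\tau\varpi=-1$, and for
odd $n$ the claim is part of Construction \ref{con:pi}.  So let $E/K$ be
ramified and $n$ even.  Choose uniformizers $c_\alpha$ of $L_\alpha$, and put
$\delta_\alpha=c_\alpha/\varpi$.  These units define an element
$\delta\in\sF^\times$ with $\delta/\eta\delta=-1$.  Every $s_\alpha$ is even,
and $\chi_\alpha(c_\alpha)=-1$ by Proposition \ref{prop:param}(3).  Therefore
\[
(\det M)(\varpi)=\prod_\alpha\bigl(-\chi_\alpha(\varpi)\bigr)
=\chi(\delta)^{-1}=\theta(-1),
\]
which is the action of $-1$ by (c).
\end{proof}

\subsection*{The packet}

We first choose a tuple $\kappa^0$ with $V_{\kappa^0}\cong V^*$.

For odd $n$, take $\kappa^0=(c,\dots,c)$ with $c\in K^\times$ and
$v(c)\in\{0,1\}$.  Scaling a form by $c$ multiplies its determinant by $c^n$, so
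exactly one class of $c$ modulo norms gives $V^*$.

For even $n$, take every $\kappa^0_\alpha$ of valuation $1$.  The Gram matrix of
a basis of $\Lambda$ is then $\varpi Q$ with $Q\in\GL_n(\OO_E)$.  If $E/K$ is
unramified, its determinant and $(-1)^{n/2}$ both have even valuation, so both
are norms.  If $E/K$ is ramified, then $Q$ is alternating modulo $\varpi$, so
$\det Q$ is a square in $\OO_K^\times$, while
$\varpi^n=(-1)^{n/2}(\Nm\varpi)^{n/2}$.  In both cases $V_{\kappa^0}\cong V^*$.

\begin{construction}\label{con:label}
Given a character $\rho$ of $A_\varphi$, choose $\kappa$ so that
\[
\sgn_{E_\alpha/L_\alpha}(\kappa_\alpha/\kappa^0_\alpha)
=\rho\bigl((-1)_\alpha\bigr)\qquad\text{for all }\alpha,
\]
and put $(V_\rho,\pi_\rho)=(V_\kappa,\pi_\kappa)$.
\end{construction}

By Proposition \ref{prop:param}(1), this rule is a bijection between the
characters of $A_\varphi$ and the classes of tuples $\kappa$.

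\begin{proof}[Proof of Theorem \ref{thm:main}]
The structure of $A_\varphi$ is given by Proposition \ref{prop:param}(1).  Parts
(1) and (2) follow from Theorem \ref{thm:ind} and Propositions \ref{prop:sigma}
and \ref{prop:center}.

For (3), put $c_\alpha=\kappa_\alpha/\kappa^0_\alpha$.  Passing from $\kappa^0$
to $\kappa$ multiplies the determinant by the product of the elements
$\Nm_{E_\alpha/E}c_\alpha=\Nm_{L_\alpha/K}c_\alpha$.  Since
$E_\alpha=EL_\alpha$, we have
$\sgn_{E/K}\circ\Nm_{L_\alpha/K}=\sgn_{E_\alpha/L_\alpha}$.  Thus
\[
\sgn_{E/K}(\det V_\rho/\det V^*)
=\prod_\alpha\rho\bigl((-1)_\alpha\bigr)=\rho(-1).
\]

For (4), conjugating $\varphi$ merely transports the eigenlines, and the choice
of $\varpi$ only scales $h_1$.  If $\kappa\sim\kappa'$, then
$\kappa_\alpha=\kappa'_\alpha\Nm(a_\alpha)$ for units $a_\alpha$.
Multiplication by $(a_\alpha)$ is then an isometry $V_\kappa\to V_{\kappa'}$
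that preserves $\Lambda$, $\sT$ and $\theta$.  Finally, choosing other lines in
the orbits transports the $\chi_\alpha$ by an element
$\gamma\in\prod\Gal(E_\alpha/E)$, which commutes with $\eta$.  This $\gamma$ is
an isometry $V_\kappa\to V_{\gamma\kappa}$ carrying the old data to the new, and
$\gamma\kappa\sim\kappa$.
\end{proof}

\subsection*{Comparison with Roe's packet}

Let $E/K$ be ramified.  The following identification plays no part in the proof
above.  Up to isometry, the Hermitian spaces of \cite[\S4]{Roe} are the
$V_\kappa$.  Roe's torus $T$ has $T(K)=\prod_\alpha\ker\Nm_{E_\alpha/L_\alpha}$,
and his maximal compact subgroup is the stabilizer of $\Lambda$.

Let $F$ be the splitting field of $T$, so that $T(F)$ is a product of copies of
$F^\times$ indexed by the eigenlines.  Roe's character $\chi_\varphi$ of
$T(K)^0$ is obtained by applying the Langlands correspondence for tori over an
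unramified extension of $K$ and descending along the norm \cite[\S8]{Roe}.  That
correspondence turns norms into restrictions.  So, on units, the composite of
$\chi_\varphi$ with the norm $T(F)\to T(K)$ is given by the eigencharacters of
inertia.  Take a unit $x$ in the coordinate of the chosen line of $\alpha$, and
put $y=\Nm_{F/E_\alpha}x$.  The norm of $x$ in $T(K)$ is $y/\eta_\alpha y$, so
$\chi_\varphi(y/\eta_\alpha y)=\chi_\alpha(y)$.  Every unit $y$ of $E_\alpha$
arises in this way, and hence $\chi_\varphi$ is the inflation of $\theta$.

Roe's representation $\pi^\flat$ is the irreducible constituent of the induction
of $R_\kappa$ on which the center acts by $\omega_\varphi$.  By Propositions
\ref{prop:sigma} and \ref{prop:center}, it is $\sigma_\kappa$.  The two packets
therefore coincide.  In particular $|\Pi_\varphi|=2^j$, where $j$ is the number
of cycles of Frobenius on the eigenlines of inertia.

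\end{document}
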